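\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{setspace,bm,amsmath,amssymb,amsthm,booktabs,titlesec,natbib}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\bfseries\Large\centering}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\def\I{\mathbf{1}}
\def\E{\mathbb{E}}
\def\pr{\text{pr}}
\def\Var{\text{Var}}
\def\LR{\text{LR}}
\def\SLR{\text{SLR}}
\def\converged{\stackrel{d}{\longrightarrow}}
\def\convergep{\stackrel{p}{\longrightarrow}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\onehalfspacing

\title{\bf The Logrank Test under Randomization:\\ A Short Proof of Asymptotic Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logrank test is the standard way to compare censored event times in a randomized trial. Li and Small showed that it is asymptotically valid for Fisher's null hypothesis even if the event times are arbitrary constants, provided that treatment is Bernoulli randomized and censoring is non-informative and independent and identically distributed. They gave two separate proofs: one by the martingale central limit theorem, for few ties, and one by a Berry--Esseen bound for hypergeometric distributions, for a bounded number of event times. We give one elementary proof for both cases. A permutation symmetry shows that the numerator of the statistic is a sum of independent unit-level terms, up to an error whose mean square is at most $1+\log n$ for $n$ units. Lindeberg's central limit theorem then applies, whatever the pattern of ties. A short additional truncation shows that the regularity conditions can be replaced by the single requirement that the variance of the numerator diverges. The proof also covers the stratified logrank test.
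\end{abstract}

{\bf Keywords}: Finite population inference; Exchangeability; Lindeberg's theorem; Tied event times; Stratified logrank test

\section{Introduction}

\subsection{Finite population inference for the logrank test}

The logrank test of \citet{mantel1966} is traditionally justified by treating the event times as independent and identically distributed (i.i.d.) draws from a superpopulation \citep{gill1980}. Finite population inference holds the event times fixed and uses the randomness of the design instead. \citet{zhang2005} analyzed the test in this way when treatment does not affect censoring.

\citet{li2023} allowed treatment to affect censoring. Their main result is that, under Bernoulli randomization, non-informative i.i.d.\ censoring and Fisher's null hypothesis, the usual variance estimator is consistent and the logrank statistic is asymptotically standard Gaussian given all potential event times. They stated it as their Theorem 4 for event times with few ties, and as their Theorem 5 for a bounded number of distinct event times. \citet{mcgowan2026} recently used these two theorems to build confidence intervals for constant treatment effects.

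\subsection{Existing proofs}

The only proof of this result that we know is the original one. It constructs a filtration under which each contingency table is conditionally hypergeometric, computes the exact variance of the statistic, and then divides into two cases. With few ties, it applies the martingale central limit theorem. With a bounded number of event times, a single table can carry a fixed share of the variance, so that theorem does not apply. The proof then combines a hypergeometric Berry--Esseen bound \citep{kou1996}, bounds on inverse moments, and an induction over the tables. Altogether it uses sixteen lemmas.

Superpopulation theory offers another route. Approximating a rank statistic in mean square by a sum of independent variables is a classical method \citep{hajek1968}. For the logrank and Cox scores, such a sum is obtained by centering the event indicators at the hazard and replacing the treated fraction of the risk set by its limit; see \citet{tsiatis1982}, \citet{lin1989} and, recently, \citet{sorensen2026}. These arguments use random event times to center the summands and to control the error, so they do not directly cover fixed event times.

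\subsection{Our contribution}

We show that the same approximation works for fixed event times, and that its error is easy to bound. The units whose event times are at least $t$ can exchange their assignments and censoring times without altering any table before $t$. This makes the errors from different tables uncorrelated, and each error has mean square at most the corresponding hazard.

The approximating sum runs over units rather than over tables, so a large tie no longer produces a large summand, and the two cases merge. The proof needs two short lemmas, the Cauchy--Schwarz inequality, and Lindeberg's and Slutsky's theorems. It uses no martingale limit theorem, Berry--Esseen bound, inverse moment or exact variance formula. Our treatment of the variance estimator shortens a calculation of \citet{li2023}, but we assume none of their results.

Section \ref{sec:framework} fixes the notation. Section \ref{sec:exact} states two finite-sample bounds, and Section \ref{sec:asym} gives the limit theorems. Section \ref{sec:strata} treats strata, and Section \ref{sec:conclusion} concludes. The whole proof of the main result, Theorem \ref{thm:main}, is in Appendix \ref{app:main}.

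\section{Framework, notation and assumptions}\label{sec:framework}

\subsection{Treatment assignment, censoring and the null hypothesis}

We keep the setting of \citet{li2023}. Unit $i\in\{1,\ldots,n\}$ has a potential event time $T_i(z)\ge0$ and a potential censoring time $C_i(z)\in[0,\infty]$ under arm $z\in\{0,1\}$. It is assigned to arm $Z_i$, where $1$ means treatment. With $T_i=T_i(Z_i)$ and $C_i=C_i(Z_i)$, we observe $Z_i$, $\min\{T_i,C_i\}$ and $\I(T_i\le C_i)$. Bold letters denote vectors over the $n$ units.

\begin{assumption}\label{asmp:assign}
Given $\bm T(1),\bm T(0),\bm C(1)$ and $\bm C(0)$, the $Z_i$'s are i.i.d.\ Bernoulli variables with mean $p_1=1-p_0\in(0,1)$.
\end{assumption}

\begin{assumption}\label{asmp:censor}
The pairs $(C_i(1),C_i(0))$ are i.i.d., and $(\bm C(1),\bm C(0))$ is independent of $(\bm T(1),\bm T(0))$.
\end{assumption}

Fisher's null hypothesis is $H_0:\bm T(1)=\bm T(0)$. From now on $H_0$ holds, and \emph{all probabilities, moments and limits are conditional on $\bm T(1)$ and $\bm T(0)$}. Let $G_z(t)=\pr(C_i(z)\ge t)$. We use the assumptions only through the following consequence: the $T_i$'s are constants, and
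\begin{equation}\label{eq:iid}
\text{the pairs $(Z_i,C_i)$ are i.i.d., with }\ \pr(Z_i=z,\,C_i\ge t)=p_zG_z(t).
\end{equation}

\subsection{The logrank statistic}

Let $t_1<\cdots<t_K$ be the distinct values of the $T_i$'s, and let $Y_{ik}=\I(C_i\ge t_k)$. The $k$th contingency table consists of the numbers of events and of units at risk at time $t_k$, overall and among the treated:
\begin{equation}\label{eq:table}
D_k=\sum_{i:T_i=t_k}Y_{ik},\quad
D_{1k}=\sum_{i:T_i=t_k}Y_{ik}Z_i,\quad
N_k=\sum_{i:T_i\ge t_k}Y_{ik},\quad
N_{1k}=\sum_{i:T_i\ge t_k}Y_{ik}Z_i.
\end{equation}
Throughout, $0/0$ means $0$. Put
\[
L_k=D_{1k}-\frac{D_kN_{1k}}{N_k},\qquad
V_k=\frac{D_k(N_k-D_k)N_{1k}(N_k-N_{1k})}{N_k^2(N_k-1)}.
\]
The logrank statistic is $\LR=L/\sqrt U$, where $L=\sum_kL_k$ and $U=\sum_kV_k$.

\subsection{Finite population quantities}

Let $d_k$ and $n_k$ count the units with $T_i=t_k$ and with $T_i\ge t_k$, respectively, and let $g_k=p_1G_1(t_k)+p_0G_0(t_k)=\pr(C_i\ge t_k)$. Table \ref{tab:notation} defines three further constants and their estimates.

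\begin{table}[htb]
\centering
\caption{Constants at time $t_k$ and their estimates.}\label{tab:notation}
\begin{tabular}{lll}
\toprule
Meaning & Constant & Estimate\\
\midrule
hazard & $h_k=d_k/n_k$ & $\hat h_k=D_k/N_k$\\
probability that a unit at risk is treated & $\phi_k=p_1G_1(t_k)/g_k$ & $\hat\phi_k=N_{1k}/N_k$\\
variance of the assignment of a unit at risk & $w_k=\phi_k(1-\phi_k)$ & $\hat w_k=\hat\phi_k(1-\hat\phi_k)$\\
\bottomrule
\end{tabular}
\end{table}

Our bounds depend on the population only through $\sigma$ and $\Lambda$, where
\[
\sigma_k^2=d_k(1-h_k)g_kw_k,\qquad \sigma^2=\sum_{k=1}^K\sigma_k^2,\qquad \Lambda=\sum_{k=1}^Kh_k .
\]
\citet{li2023} obtained $\sigma^2$ as an approximation to $\Var(L)$. The total hazard $\Lambda$ grows at most logarithmically. Indeed, $h_K=1$, and $h_k$ is at most the sum of $1/j$ over the integers $n_k-d_k<j\le n_k$. These ranges partition $\{1,\ldots,n\}$, so
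\begin{equation}\label{eq:Lambda}
1\le\Lambda\le1+\log n .
\end{equation}

\section{Randomization distribution of the logrank statistic}\label{sec:exact}

\subsection{An independent sum representation}

Define the constants $a_{ik}=\I(T_i=t_k)-h_k\I(T_i\ge t_k)$. They vanish when $T_i<t_k$, and
\begin{equation}\label{eq:contrast}
\sum_ia_{ik}=0,\qquad \sum_ia_{ik}^2=d_k(1-h_k),\qquad \sum_k|a_{ik}|\le1+\Lambda .
\end{equation}
Without ties they are the Helmert contrasts; see \citet{efron1990} for a related transformation in the study of hazard rates. Since $\sum_{i:T_i\ge t_k}Y_{ik}(Z_i-\hat\phi_k)=0$, we can write $L_k=\sum_ia_{ik}Y_{ik}(Z_i-\hat\phi_k)$. Replacing $\hat\phi_k$ by $\phi_k$ gives $L_k=A_k-R_k$, where
\begin{align}
A_k&=\sum_ia_{ik}Y_{ik}(Z_i-\phi_k)=D_{1k}-\phi_kD_k-h_k(N_{1k}-\phi_kN_k),\label{eq:A}\\
R_k&=\sum_ia_{ik}Y_{ik}(\hat\phi_k-\phi_k)=N_k(\hat h_k-h_k)(\hat\phi_k-\phi_k).\label{eq:R}
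\end{align}
We now collect the terms of $A=\sum_kA_k$ by unit:
\[
A=\sum_{i=1}^n\eta_i,\qquad \eta_i=\sum_{k=1}^Ka_{ik}Y_{ik}(Z_i-\phi_k).
\]

\begin{theorem}\label{thm:L}
Under Assumptions \ref{asmp:assign} and \ref{asmp:censor} and $H_0$,
\begin{itemize}
\item[(i)] the $\eta_i$'s are independent with mean zero, $|\eta_i|\le1+\Lambda$, and $\Var(A)=\sigma^2$;
\item[(ii)] $\E(L)=0$ and $\E\{(L-A)^2\}\le\Lambda$.
\end{itemize}
\end{theorem}

In the superpopulation version of this approximation, the event indicator has the hazard as its conditional mean. Here the event factor $a_{ik}$ is a constant, and $\eta_i$ is centered by the assignment factor $Z_i-\phi_k$. The role of the hazard is to make the $a_{ik}$'s sum to zero over units, which is what removes the correlation between tables.

\subsection{The variance estimator}

The term $V_k$ is nearly $D_k(1-\hat h_k)\hat w_k$. Following \citet{li2023}, we compare it with $D_k(1-h_k)w_k$. These comparison terms are independent across $k$ and have means $\sigma_k^2$.

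\begin{theorem}\label{thm:U}
Under Assumptions \ref{asmp:assign} and \ref{asmp:censor} and $H_0$,
$\ \E|U-\sigma^2|\le\Lambda+2\sigma\sqrt\Lambda+\sigma$.
\end{theorem}

Theorems \ref{thm:L} and \ref{thm:U} hold for every finite population, with any pattern of ties.

\section{Asymptotic randomization distribution of the logrank statistic}\label{sec:asym}

\subsection{One theorem for few and for many ties}

Consider a sequence of finite populations with $n\to\infty$. The event times, $p_z$ and $G_z$ may all change with $n$. Let $\tilde d=\max_kd_k$ and $\tilde g=n^{-1}\sum_kd_kG_1(t_k)G_0(t_k)$. \citet{li2023} assumed one of the following two conditions.

\begin{condition}\label{cond:few}
The probabilities $p_1$ and $p_0$ have positive limits, $(\tilde g/\tilde d)(n/\log n)^{1/2}\to\infty$, and $n\tilde g/\tilde d^{\,3}\to\infty$.
\end{condition}

\begin{condition}\label{cond:many}
The probabilities $p_1$ and $p_0$ have positive limits, $K$ is fixed, and $d_k/n$, $G_1(t_k)$ and $G_0(t_k)$ converge for each $k$. For some $k$, these three limits are positive and $\lim h_k<1$.
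\end{condition}

All we need from either condition is that it makes $\sigma$ grow faster than $\log n$. By \eqref{eq:Lambda}, this gives
\begin{equation}\label{eq:key}
\frac{\sigma}{1+\Lambda}\longrightarrow\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{asmp:assign} and \ref{asmp:censor} and $H_0$ hold. Each of Conditions \ref{cond:few} and \ref{cond:many} implies \eqref{eq:key}, and \eqref{eq:key} implies that, given $\bm T(1)$ and $\bm T(0)$,
\begin{equation}\label{eq:conclusion}
\frac{U}{\Var(L)}\convergep1\qquad\text{and}\qquad \LR\converged\mathcal N(0,1).
\end{equation}
\end{theorem}

Theorem \ref{thm:main} contains Theorems 4 and 5 of \citet{li2023}, and it covers cases between them. For example, let $p_1=1/2$, let there be no censoring, and let the units be spread equally over $K\ge2$ event times. Condition \ref{cond:few} requires $K/n^{2/3}\to\infty$, and Condition \ref{cond:many} requires a fixed $K$. But $\sigma^2\ge n/16$, so \eqref{eq:key} holds however $K$ varies.

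\subsection{A diverging variance suffices}

The factor $1+\Lambda$ in \eqref{eq:key} can be removed. The late tables may contribute much to $\Lambda$ and little to $\sigma^2$, and we can set them aside before applying Theorems \ref{thm:L} and \ref{thm:U}.

\begin{theorem}\label{thm:var}
Under Assumptions \ref{asmp:assign} and \ref{asmp:censor} and $H_0$, if $\Var(L)\to\infty$, then \eqref{eq:conclusion} holds.
\end{theorem}

The variance may diverge at any rate, and $p_1$ may tend to $0$ or $1$. Some condition is needed: if $p_1=1/n$, then with probability tending to $e^{-1}$ no unit is treated and $\LR=0$.

\section{Extension to the stratified logrank test}\label{sec:strata}

Suppose that the units form $S$ fixed nonempty strata, and mark quantities computed within stratum $s$ by the subscript $[s]$. The stratified logrank statistic is $\SLR=\sum_sL_{[s]}/(\sum_sU_{[s]})^{1/2}$. Let $\sigma_+^2=\sum_s\sigma_{[s]}^2$ and $\Lambda_+=\sum_s\Lambda_{[s]}$.

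\begin{condition}\label{cond:strata}
As $n\to\infty$, $\sigma_+/(1+\max_s\Lambda_{[s]})\to\infty$ and $\sigma_+^2/\Lambda_+\to\infty$.
\end{condition}

\begin{theorem}\label{thm:strata}
Suppose that $H_0$ holds, that the triples $(Z_i,C_i(1),C_i(0))$ are independent across units, and that Assumptions \ref{asmp:assign} and \ref{asmp:censor} hold within each stratum. Under Condition \ref{cond:strata}, $\SLR\converged\mathcal N(0,1)$.
\end{theorem}

Theorem 6 of \citet{li2023} is the special case in which $S$ is fixed and each stratum grows and satisfies Condition \ref{cond:few} or \ref{cond:many}. In that case Theorem \ref{thm:main} gives $(1+\Lambda_+)/\sigma_+\le\sum_s(1+\Lambda_{[s]})/\sigma_{[s]}\to0$, which implies Condition \ref{cond:strata}. The number of strata may also grow: if $\sigma_+^2$ is of order $n$, then \eqref{eq:Lambda} shows that $S=o(n/\log n)$ suffices.

\section{Conclusion and discussion}\label{sec:conclusion}

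With fixed event times, the logrank numerator is close in mean square to a sum of independent terms, one for each unit. Its asymptotic Gaussianity therefore follows from Lindeberg's theorem, and ties need no separate treatment.

The argument uses Bernoulli assignment to make the unit-level terms independent. Under complete randomization the pairs $(Z_i,C_i)$ remain exchangeable, so the errors from different tables remain uncorrelated. The variance of $A$ and its limit would need a different calculation, which we have not carried out.

\begin{thebibliography}{99}

\bibitem[Billingsley(1995)]{billingsley1995}
P. Billingsley. \emph{Probability and Measure}, 3rd edition. Wiley, New York, 1995.

\bibitem[D'Agostino McGowan et~al.(2026)]{mcgowan2026}
L. D'Agostino McGowan, J. Rigdon, X. Li, and D. Small. Randomization inference for treatment effects on survival outcomes. arXiv:2608.16529, 2026.

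\bibitem[Efron and Johnstone(1990)]{efron1990}
B. Efron and I. M. Johnstone. Fisher's information in terms of the hazard rate. \emph{Annals of Statistics}, 18:38--62, 1990.

\bibitem[Gill(1980)]{gill1980}
R. D. Gill. \emph{Censoring and Stochastic Integrals}. Mathematical Centre Tracts 124, Mathematisch Centrum, Amsterdam, 1980.

\bibitem[H\'ajek(1968)]{hajek1968}
J. H\'ajek. Asymptotic normality of simple linear rank statistics under alternatives. \emph{Annals of Mathematical Statistics}, 39:325--346, 1968.

\bibitem[Kou and Ying(1996)]{kou1996}
S. G. Kou and Z. Ying. Asymptotics for a $2\times2$ table with fixed margins. \emph{Statistica Sinica}, 6:809--829, 1996.

\bibitem[Li and Small(2023)]{li2023}
X. Li and D. S. Small. Randomization-based test for censored outcomes: A new look at the logrank test. \emph{Statistical Science}, 38:92--107, 2023. arXiv:2107.02849.

\bibitem[Lin and Wei(1989)]{lin1989}
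D. Y. Lin and L. J. Wei. The robust inference for the Cox proportional hazards model. \emph{Journal of the American Statistical Association}, 84:1074--1078, 1989.

\bibitem[Mantel(1966)]{mantel1966}
N. Mantel. Evaluation of survival data and two new rank order statistics arising in its consideration. \emph{Cancer Chemotherapy Reports}, 50:163--170, 1966.

\bibitem[S{\o}rensen et~al.(2026)]{sorensen2026}
A. L. S{\o}rensen, P. Blanche, H. Ravn, and C. Pipper. A non-parametric approach for estimating the correlation between log-rank test statistics with applications to a conjunctive power calculation. arXiv:2601.03069, 2026.

\bibitem[Tsiatis(1982)]{tsiatis1982}
A. A. Tsiatis. Repeated significance testing for a general class of statistics used in censored survival analysis. \emph{Journal of the American Statistical Association}, 77:855--861, 1982.

\bibitem[Zhang and Rosenberger(2005)]{zhang2005}
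Y. Zhang and W. F. Rosenberger. On asymptotic normality of the randomization-based logrank test. \emph{Journal of Nonparametric Statistics}, 17:833--839, 2005.

\end{thebibliography}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\begin{center}
\bf\LARGE Supplementary Material
\end{center}

Appendix \ref{app:main} proves Theorems \ref{thm:L}--\ref{thm:main}. Appendices \ref{app:var} and \ref{app:strata} prove the two extensions and are not needed for the main result.

We use Lindeberg's theorem \citep[Theorem 27.2]{billingsley1995} in its bounded form. For each $n$, let finitely many independent variables have mean zero, total variance one, and absolute values at most a constant $\varepsilon_n$. If $\varepsilon_n\to0$, then their sum converges in distribution to $\mathcal N(0,1)$.

\section{Asymptotic distribution of the logrank statistic}\label{app:main}

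\subsection{Lemmas}

The first lemma concerns a single table. The sampling distributions behind it were also used by \citet{li2023}. The second lemma handles all the dependence between tables.

\begin{lemma}\label{lemma:one}
For each $k$,
\begin{itemize}
\item[(i)] $\E(D_k)=d_kg_k$, $\ \E(\hat h_k)\le h_k$, and $\E\{N_k(\hat h_k-h_k)^2\}\le h_k(1-h_k)$;
\item[(ii)] $\E\{N_k(\hat\phi_k-\phi_k)^2\mid N_k,D_k\}\le w_k$ and $\E(\hat w_k\mid N_k,D_k)\le w_k$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemma:sym}
If $F$ is a constant or a function of the first $k-1$ tables, then $\E(FA_k)=\E(FR_k)=0$.
\end{lemma}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lemma:one}]
By \eqref{eq:iid}, $Y_{1k},\ldots,Y_{nk}$ are i.i.d.\ Bernoulli variables with mean $g_k$, so $D_k$ is binomial with parameters $(d_k,g_k)$. Every variable being averaged in the lemma vanishes when $N_k=0$, so it remains to consider $N_k\ge1$.

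Given $N_k$, the units at risk are a simple random sample from the $n_k$ units with $T_i\ge t_k$. The sample proportion $\hat h_k$ thus has conditional mean $h_k$ and conditional variance at most $h_k(1-h_k)/N_k$. This gives (i).

Given $Y_{1k},\ldots,Y_{nk}$, which determine $N_k$ and $D_k$, the assignments of the units at risk are i.i.d.\ Bernoulli variables with mean $\phi_k$. Thus $\hat\phi_k$ has conditional mean $\phi_k$ and variance $w_k/N_k$, and $\hat w_k$ has conditional mean $w_k(1-1/N_k)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:sym}]
Permute the pairs $(Z_i,C_i)$ among the units with $T_i\ge t_k$. By \eqref{eq:iid}, this preserves the joint distribution of all the pairs. By \eqref{eq:table}, it changes neither the first $k-1$ tables nor $\hat\phi_k$. Hence each of
\[
\E\{FY_{ik}(Z_i-\phi_k)\}\qquad\text{and}\qquad \E\{FY_{ik}(\hat\phi_k-\phi_k)\}
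\]
takes the same value for all $i$ with $T_i\ge t_k$. Multiply by $a_{ik}$ and sum over these $i$. Both sums are zero because $\sum_ia_{ik}=0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:L}]
By \eqref{eq:A} and \eqref{eq:R}, $A_j$ and $R_j$ are functions of the $j$th table. Take $F=1$, $A_j$ or $R_j$ with $j<k$ in Lemma \ref{lemma:sym}. It follows that the $A_k$'s are uncorrelated with mean zero, and so are the $R_k$'s.

For (i), $\eta_i$ is a function of $(Z_i,C_i)$ alone, and $|\eta_i|\le1+\Lambda$ by \eqref{eq:contrast}. For fixed $k$, the variables $Y_{ik}(Z_i-\phi_k)$ are independent with mean zero and variance $g_kw_k$. Hence $\E(\eta_i)=0$, and
\[
\Var(A)=\sum_k\Var(A_k)=\sum_kg_kw_k\sum_ia_{ik}^2=\sigma^2 .
\]

For (ii), apply Lemma \ref{lemma:one}(ii) and then Lemma \ref{lemma:one}(i) to get
\[
\E(R_k^2)=\E\{N_k(\hat h_k-h_k)^2\cdot N_k(\hat\phi_k-\phi_k)^2\}\le w_kh_k(1-h_k)\le h_k .
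\]
Since $L=A-\sum_kR_k$, we have $\E(L)=0$ and $\E\{(L-A)^2\}=\sum_k\E(R_k^2)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
If $N_k\ge2$, then $V_k=D_k\hat w_k(N_k-D_k)/(N_k-1)$; otherwise $V_k=\hat w_k=0$. In both cases, $0\le V_k\le D_k$ and $V_k=V_k/N_k+D_k(1-\hat h_k)\hat w_k$. Since $|\hat w_k-w_k|\le|\hat\phi_k-\phi_k|$, it follows that
\begin{equation}\label{eq:three}
|V_k-D_k(1-h_k)w_k|\le\hat h_k+\hat w_kD_k|\hat h_k-h_k|+(1-h_k)D_k|\hat\phi_k-\phi_k| .
\end{equation}
The first term on the right has mean at most $h_k$. For the other two, use Lemma \ref{lemma:one}, the Cauchy--Schwarz inequality and $D_k=\hat h_kN_k\le N_k$:
\begin{align*}
\E(\hat w_kD_k|\hat h_k-h_k|)
&\le w_k\big[\E(D_k)\,\E\{N_k(\hat h_k-h_k)^2\}\big]^{1/2}\\
&\le w_k\{d_kg_kh_k(1-h_k)\}^{1/2}\le\sigma_k\sqrt{h_k},\\
(1-h_k)\E(D_k|\hat\phi_k-\phi_k|)
&\le(1-h_k)\big[\E(D_k)\,\E\{\hat h_kN_k(\hat\phi_k-\phi_k)^2\}\big]^{1/2}\\
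&\le(1-h_k)(d_kg_kh_kw_k)^{1/2}\le\sigma_k\sqrt{h_k}.
\end{align*}
Let $B=\sum_kD_k(1-h_k)w_k$. Summing \eqref{eq:three} and using the Cauchy--Schwarz inequality again,
\[
\E|U-B|\le\Lambda+2\sum_k\sigma_k\sqrt{h_k}\le\Lambda+2\sigma\sqrt\Lambda .
\]
The binomial variables $D_k$ involve disjoint sets of units and so are independent. Their coefficients in $B$ lie in $[0,1]$. Hence $\Var(B)\le\E(B)=\sigma^2$, which gives $\E|B-\sigma^2|\le\sigma$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, assume \eqref{eq:key}, so that $\varepsilon=(1+\Lambda)/\sigma\to0$. Theorems \ref{thm:L} and \ref{thm:U} give
\[
\frac{|\eta_i|}{\sigma}\le\varepsilon,\qquad
\E\bigg\{\Big(\frac L\sigma-\frac A\sigma\Big)^2\bigg\}\le\varepsilon^2,\qquad
\E\Big|\frac U{\sigma^2}-1\Big|\le\varepsilon^2+2\varepsilon .
\]
By the first bound and Lindeberg's theorem, $A/\sigma\converged\mathcal N(0,1)$. The other two bounds, together with $\Var(A/\sigma)=1$, then show that
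\begin{equation}\label{eq:limits}
L/\sigma\converged\mathcal N(0,1),\qquad \Var(L)/\sigma^2\to1,\qquad U/\sigma^2\convergep1 .
\end{equation}
Slutsky's theorem yields \eqref{eq:conclusion}.

Second, we derive \eqref{eq:key} from each condition. Since $g_kw_k\ge g_k^2w_k=p_1p_0G_1(t_k)G_0(t_k)$,
\[
\sigma^2\ge p_1p_0\sum_kd_k(1-h_k)G_1(t_k)G_0(t_k).
\]
Under Condition \ref{cond:many}, one term of this sum is already of order $n$. Under Condition \ref{cond:few}, we bound the sum as \citet{li2023} did. For $k<K$ we have $n_k\ge d_k+1$, so $1-h_k\ge1/(2\tilde d)$. The index $K$ contributes at most $\tilde d$ to $n\tilde g$. Thus
\[
\sigma^2\ge\frac{p_1p_0}{2}\Big(\frac{n\tilde g}{\tilde d}-1\Big),
\]
and the right side grows faster than $(n\log n)^{1/2}$. In both cases $\sigma/\log n\to\infty$, and \eqref{eq:key} follows from \eqref{eq:Lambda}.
\end{proof}

\section{Asymptotic distribution under a diverging variance}\label{app:var}

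\subsection{A lemma}

The late tables are controlled by the following bound. The equality in it is the unbiasedness property found by \citet{li2023}.

\begin{lemma}\label{lemma:tail}
The $L_k$'s are uncorrelated with mean zero, and $\E(L_k^2)=\E(V_k)\le\sigma_k^2$.
\end{lemma}

\subsection{Proof of the lemma}

\begin{proof}[Proof of Lemma \ref{lemma:tail}]
The first claim follows from Lemma \ref{lemma:sym}, because $L_k=A_k-R_k$ is a function of the $k$th table. Now condition on $Y_{1k},\ldots,Y_{nk}$. Then $L_k$ is the sum of $\{\I(T_i=t_k)-\hat h_k\}Z_i$ over the units at risk. These $Z_i$'s are i.i.d.\ with variance $w_k$, and their coefficients sum to zero. So $L_k^2$ has conditional mean $w_kN_k\hat h_k(1-\hat h_k)$. The same holds for $V_k$: when $N_k\ge2$, $\hat w_k$ has conditional mean $w_k(1-1/N_k)$, and otherwise both quantities are zero. Finally, Jensen's inequality given $N_k$ yields
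\[
\E\{w_kN_k\hat h_k(1-\hat h_k)\}\le w_kh_k(1-h_k)\E(N_k)=w_kh_k(1-h_k)n_kg_k=\sigma_k^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\begin{proof}
By Lemma \ref{lemma:tail}, $\sigma^2\ge\Var(L)\to\infty$. Write $\sigma_k^2=h_ku_k$, where $u_k=(n_k-d_k)g_kw_k$. The factor $g_kw_k$ is nonincreasing in $k$, because it equals $xy/(x+y)$ at $x=p_1G_1(t_k)$ and $y=p_0G_0(t_k)$, and this function is nondecreasing in each argument. Let $m$ be the first index with $u_m\le\sigma^{3/2}$, which exists because $u_K=0$. Then
\[
\sum_{k<m}h_k\le\sigma^{-3/2}\sum_{k<m}\sigma_k^2\le\sigma^{1/2},\qquad
\sum_{k\ge m}\sigma_k^2\le u_m+g_mw_m\sum_{k>m}d_k=2u_m\le2\sigma^{3/2}.
\]
Define $L'$, $U'$, $\sigma'$ and $\Lambda'$ by restricting all sums over $k$ to $k<m$. The display shows that $\sigma'/\sigma\to1$ and $(1+\Lambda')/\sigma'\to0$. The proofs of Theorems \ref{thm:L} and \ref{thm:U} and of \eqref{eq:limits} never use the fact that the sums run up to $K$. Hence \eqref{eq:limits} holds for $L'$, $U'$ and $\sigma'$. By Lemma \ref{lemma:tail},
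\[
\E\{(L-L')^2\}=\E|U-U'|\le2\sigma^{3/2}=o(\sigma^2).
\]
So \eqref{eq:limits} also holds for $L$, $U$ and $\sigma$, and \eqref{eq:conclusion} follows.
\end{proof}

\section{Asymptotic distribution of the stratified logrank statistic}\label{app:strata}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Apply Theorem \ref{thm:L} in each stratum. Then $\sum_sA_{[s]}$ is a sum of $n$ independent variables with mean zero, total variance $\sigma_+^2$, and absolute values at most $1+\max_s\Lambda_{[s]}$. By Lindeberg's theorem, $\sum_sA_{[s]}/\sigma_+\converged\mathcal N(0,1)$. The errors $L_{[s]}-A_{[s]}$ are independent with mean zero, so their sum has mean square at most $\Lambda_+=o(\sigma_+^2)$. Since $\Lambda_{[s]}\ge1$, Theorem \ref{thm:U} and the Cauchy--Schwarz inequality give
\[
\E\Big|\sum_sU_{[s]}-\sigma_+^2\Big|\le\sum_s\Big(\Lambda_{[s]}+3\sigma_{[s]}\sqrt{\Lambda_{[s]}}\Big)\le\Lambda_++3\sigma_+\sqrt{\Lambda_+}=o(\sigma_+^2).
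\]
Slutsky's theorem completes the proof.
\end{proof}

\end{document}
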